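\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\HL}{Hamkins--L\"owe}
\newcommand{\hl}{\mathrm{HL}}
\newcommand{\restrict}{{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\cof}{cf}
\DeclareMathOperator{\Force}{Force}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\title[Large cardinals and the Hamkins--L\"owe property]{Large cardinals refute the Hamkins--L\"owe property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \HL\ property says that no collapse of a cardinal onto $\omega$ changes the theory of the universe. Woodin proved it consistent. We show that it is false if there is a strongly compact cardinal, or a cardinal $\lambda$ which is $2^\lambda$-supercompact. If there is a proper class of supercompact cardinals, then the modal logic of collapse forcing is contained in $S5$; a proper class of measurable cardinals does not suffice for this. We also show that the analogous property for collapses onto $\omega_1$ is consistent relative to large cardinals.
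\end{abstract}
\maketitle

\section{Introduction}

In the modal logic of forcing of Hamkins and L\"owe~\cite{HL}, one fixes a class $\Gamma$ of forcing notions and reads $\square\phi$ as ``$\phi$ holds in every $\Gamma$-extension''. The logic $\Force(V,\Gamma)$ consists of the modal formulas all of whose set-theoretic substitution instances are true in $V$ under this reading. A sentence is a \emph{switch} if both it and its negation are $\Gamma$-forceable over every $\Gamma$-extension. When there are enough independent switches, $\Force(V,\Gamma)\subseteq S5$; see~\cite{HLL}.

For the class of all forcing notions, ZFC provides such switches. For collapse forcing, Hamkins and L\"owe asked whether there can be a model in which no sentence changes its truth value at all. We consider this question for collapses onto any regular cardinal.

\begin{definition}
Let $\kappa$ be an infinite regular cardinal, and let $\col_\kappa$ be the class consisting of the trivial forcing and the collapses $\col(\kappa,\theta)$ for $\theta\ge\kappa$. The scheme $\hl_\kappa$ asserts that $V\equiv V[g]$ for every $\col_\kappa$-extension $V[g]$. Here, and in $\Force(V,\col_\kappa)$, sentences may use a constant for $\kappa$. The \emph{\HL\ property} is $\hl_\omega$.
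\end{definition}

Woodin obtained a model of $\hl_\omega$ from a Woodin cardinal below an inaccessible. His proof appears in the paper~\cite{GM} of Golshani and Mitchell, who show that the consistency strength of $\hl_\omega$ exceeds that of $o(\lambda)=\lambda^{++}$.

Woodin's model is the minimal model of ZFC over a real, and has no inaccessible cardinal. These results therefore do not say whether the property can be \emph{true} in a universe with large cardinals. One might expect that it can, since large cardinals are the usual source of generic absoluteness. The only earlier obstruction known to us is a consequence of Usuba's theorem~\cite{U2} that the mantle is a ground if there is an extendible cardinal. In that case ``$\omega_1$ is, in the mantle, the successor of a singular cardinal'' is a switch. Our main theorem finds a combinatorial obstruction much lower down. Under GCH it appears at the first degree of supercompactness beyond measurability.

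\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item If $\kappa$ is regular and some $\lambda>\kappa$ is $2^\lambda$-supercompact, then $\hl_\kappa$ fails. If there is a proper class of such $\lambda$, then $\col_\kappa$ has a switch.
\item If there is a strongly compact cardinal, then $\hl_\omega$ fails.
\end{enumerate}
\end{theorem}

The sentences which change are explicit. In both cases the point is that, after $\theta$ has been collapsed, structures far above $\theta$ retain information about its old cofinality. From a stronger hypothesis we recover the usual upper bound for the modal logic.

\begin{theorem}\label{thm:S5}
If there is a proper class of supercompact cardinals, then $\Force(V,\col_\kappa)\subseteq S5$ for every regular $\kappa$.
\end{theorem}

The next theorem limits how far these hypotheses can be weakened.

\begin{theorem}\label{thm:two}
Assume projective determinacy and that there is an inaccessible limit of measurable cardinals. Then there is a countable transitive model $N$ of ZFC with a proper class of measurable cardinals such that
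\begin{enumerate}
\item $N\equiv N[g]$ whenever $g\subseteq\col(\omega,\theta)$ is generic and $\theta$ is a nonmeasurable cardinal of $N$, and
\item the $\col_\omega$-extensions of $N$ have at most two theories.
\end{enumerate}
In particular $\Force(N,\col_\omega)\not\subseteq S5$, and $\hl_\omega$ is consistent with a proper class of Ramsey cardinals.
\end{theorem}

Finally, the phenomenon which Woodin found is not confined to $\omega$.

\begin{theorem}\label{thm:omega1}
Suppose that there is a measurable cardinal, and that there is an iterable proper class model with a Woodin limit of Woodin cardinals which is countable in $V$. Then there is a countable transitive model of $\mathrm{ZFC}+\hl_{\omega_1}$.
\end{theorem}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:S5} proves Theorem~\ref{thm:S5}. The two consistency results are proved in Sections~\ref{sec:two} and~\ref{sec:omega1}. We do not find the exact large cardinal at which $\hl_\omega$ becomes impossible; the remaining gap is described in Section~\ref{sec:questions}.

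\section{The failure of the \HL\ property}\label{sec:main}

The forcing $\col(\kappa,\theta)$ is homogeneous, so it decides every sentence. If $\theta^{<\kappa}=\theta$, then it has size $\theta$ and turns $\theta^+$ into $\kappa^+$. We will often use two facts about a forcing whose size is less than a regular cardinal $\rho$. Every club in an ordinal of cofinality at least $\rho$ contains a ground model club. Every $\rho$-sequence of ground model objects has a subsequence of length $\rho$ in the ground model, because a single condition in the generic filter decides $\rho$ of its terms.

\subsection{Traces of the club filter}
Fix a regular $\kappa$. A \emph{base} for a regular cardinal $\chi$ is a family $\cC$ of clubs in $\chi$ such that every club in $\chi$ contains a member of $\cC$. For a limit ordinal $\delta<\chi$ put
\[
\cC|\delta=\set{C\cap\delta\mid C\in\cC\text{ and }C\cap\delta\text{ is unbounded in }\delta}.
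\]
For subsets of $\delta$, write $A\subseteq^*B$ if $A\setminus B$ is bounded in $\delta$. A family $\cF$ of clubs in $\delta$ is \emph{$\kappa^+$-directed} if each subfamily of size at most $\kappa$ has a $\subseteq^*$-lower bound in $\cF$. It is \emph{diagonalized} if some unbounded $s\subseteq\delta$ satisfies $s\subseteq^*E$ for all $E\in\cF$.

\begin{definition}
$\Phi_\kappa$ is the following sentence. There is a regular $\chi>\kappa^+$ such that, for every base $\cC$ for $\chi$, there is $\delta<\chi$ of cofinality $\kappa$ for which $\cC|\delta$ has a $\kappa^+$-directed subfamily that is not diagonalized.
\end{definition}

The first lemma is a theorem of ZFC. Its stabilization argument is the one behind the pseudo-Prikry sequences of D\v zamonja--Shelah~\cite{DS} and Gitik~\cite{G}; see also~\cite{LH}.

\begin{lemma}\label{lem:off}
If $\theta>\kappa$ is a strong limit cardinal of cofinality $\kappa$, then $\col(\kappa,\theta)$ forces $\neg\Phi_\kappa$.
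\end{lemma}

\begin{proof}
Let $g$ be generic. Since $\theta^{<\kappa}=\theta$, we have $(\kappa^+)^{V[g]}=\theta^+$. Given a regular $\chi>\theta^+$, let $\cC$ be the family of all clubs in $\chi$ which lie in $V$. This is a base in $V[g]$. Suppose that, in $V[g]$, the ordinal $\delta<\chi$ has cofinality $\kappa$ and $\cF\subseteq\cC|\delta$ is $\kappa^+$-directed. We show that $\cF$ is diagonalized.

Let $\nu=\cof^V(\delta)$. Then $\nu\le\theta$, and hence $\nu<\theta$ because $\theta$ is singular in $V$. Fix in $V$ an increasing sequence $\seq{\delta_i\mid i<\nu}$ cofinal in $\delta$, and for $E\in\cF$ set
\[
d_E(i)=\sup(E\cap\delta_i).
\]
Each $d_E$ belongs to $V$, is nondecreasing, and is unbounded in $\delta$. For all large $i$ we have $d_E(i)\in E$. If $E'\subseteq^*E$, then $d_{E'}(i)\le d_E(i)$ for all large $i$.

We claim that there is $F\in\cF$ such that $d_E$ and $d_F$ are eventually equal whenever $E\in\cF$ and $E\subseteq^*F$. If not, directedness gives a $\subseteq^*$-decreasing sequence $\seq{E_\xi\mid\xi<\theta^+}$ in $\cF$ such that $d_{E_{\xi+1}}(i)<d_{E_\xi}(i)$ for unboundedly many $i$. Thus for all $\xi<\eta$ there is $i$ with $d_{E_\eta}(i)<d_{E_\xi}(i)$. Pass to a subsequence of length $\theta^+$ which lies in $V$, and color each pair by the least such $i$. Since $2^\nu<\theta$ in $V$, the Erd\H os--Rado theorem gives an infinite homogeneous set, and so an infinite decreasing sequence of ordinals. This proves the claim.

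Let $s$ be the range of $d_F$. Given $E\in\cF$, choose $E'\in\cF$ which is $\subseteq^*$-below both $E$ and $F$. For all large $i$ we have $d_F(i)=d_{E'}(i)\in E'$. Hence $s\subseteq^*E'\subseteq^*E$.
\end{proof}

In the next proof we choose a counterexample for each collapse below $\lambda$ and apply an embedding to the whole sequence. This device has been used to obtain instances of Chang's conjecture by Hayut~\cite{Hay} and by Eskew and Hayut~\cite{EH}.

\begin{lemma}\label{lem:on}
If $\lambda>\kappa$ is $2^\lambda$-supercompact, then $\col(\kappa,\alpha^+)$ forces $\Phi_\kappa$ for unboundedly many cardinals $\alpha<\lambda$.
\end{lemma}

\begin{proof}
Put $\chi=\lambda^+$ and suppose that the lemma fails. For each sufficiently large cardinal $\alpha<\lambda$, choose a $\col(\kappa,\alpha^+)$-name $\dot\cC_\alpha$ for a base which shows that $\chi$ does not witness $\Phi_\kappa$. Let $j\colon V\to M$ have critical point $\lambda$, with $j(\lambda)>2^\lambda$ and $M$ closed under $2^\lambda$-sequences. Let $g\subseteq\col(\kappa,\chi)$ be generic, and let $\cC\in M[g]$ be the value of the $\lambda$th term of $j(\seq{\dot\cC_\alpha}_\alpha)$.

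Set $\delta=\sup j[\chi]$. Then $\cof^M(\delta)=\chi$, so $\delta<j(\chi)$ and $\delta$ has cofinality $\kappa$ in $M[g]$. By elementarity,
\begin{equation}\label{eq:diag}
M[g]\models\text{every $\kappa^+$-directed subfamily of $\cC|\delta$ is diagonalized.}
\end{equation}

Let $\cD$ be the family of clubs in $\chi$, which is the same in $V$ and $M$. For $D\in\cD$ put
\[
D^*=j(D)\cap\delta=\bigcup_{\xi<\chi}j(D\cap\xi).
\]
This is a club in $\delta$. There are only $2^\lambda$ bounded subsets of $\chi$, so the restriction of $j$ to them is in $M$. Consequently the map $D\mapsto D^*$ is in $M$, and
\[
\cF=\set{E\in\cC|\delta\mid D^*\subseteq E\text{ for some }D\in\cD}
\]
belongs to $M[g]$. We show that $\cF$ contradicts~\eqref{eq:diag}.

\begin{claim}\label{cl:cofinal}
For each $D\in\cD$ there is $E\in\cF$ with $E\subseteq D^*$.
\end{claim}
\begin{proof}[Proof of claim]
For each $\alpha$ choose a name $\dot C_\alpha$ for a member of $\dot\cC_\alpha$ contained in $D$, and choose $D_\alpha\in\cD$ which is forced to be contained in $\dot C_\alpha$. Since $\lambda<\chi$, the intersection $D'$ of the sets $D_\alpha$ is in $\cD$. Let $C$ be the value of the $\lambda$th term of $j(\seq{\dot C_\alpha}_\alpha)$. Then $C\in\cC$ and $j(D')\subseteq C\subseteq j(D)$, so we can take $E=C\cap\delta$.
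\end{proof}

To see that $\cF$ is $\kappa^+$-directed in $M[g]$, take at most $\kappa$ of its members and choose a witness in $\cD$ for each. The forcing has size $\chi$, so these witnesses occur in some sequence $\seq{D_\xi\mid\xi<\chi}\in M$ of members of $\cD$. Let $D$ be its diagonal intersection. Then $D\setminus D_\xi\subseteq\xi+1$, so $D^*\setminus D_\xi^*\subseteq j(\xi)+1$, and $D^*\subseteq^*D^*_\xi$ for every $\xi<\chi$. Claim~\ref{cl:cofinal}, applied to $D$, provides the lower bound.

By~\eqref{eq:diag} and Claim~\ref{cl:cofinal}, there is now an unbounded $s\subseteq\delta$ in $M[g]$ with $s\subseteq^*D^*$ for all $D\in\cD$. For $\eta<\delta$ let $\pi(\eta)$ be the least $\xi$ such that $\eta\le j(\xi)$. The map $\pi$ is in $M$, and
\[
0<\eta\in D^*\quad\text{implies}\quad\pi(\eta)\in D.
\]
Indeed, if $\xi=\pi(\eta)$ is not in the closed set $D$, then $D$ misses $(\xi',\xi]$ for some $\xi'<\xi$. Then $j(D)$ misses $(j(\xi'),j(\xi)]$, an interval which contains $\eta$. It follows that $t=\pi[s]$ is unbounded in $\chi$, and that $t\setminus D$ is bounded in $\chi$ for every $D\in\cD$.

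But a forcing of size $\chi$ cannot add such a set. Work in $M$, and let $\dot t$ be a name for $t$ which is forced to be an unbounded subset of $\chi$. List all pairs consisting of a condition and an ordinal below $\chi$ as $\seq{(p_i,\xi_i)\mid i<\chi}$. Recursively choose $\beta_i<\chi$, greater than both $\xi_i$ and $\sup_{k<i}\beta_k$, so that some extension of $p_i$ forces $\beta_i\in\dot t$. Let $D$ be the club of limit points of $\set{\beta_i\mid i<\chi}$. No $\beta_i$ is in $D$, so by density $t\setminus D$ is unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Lemmas~\ref{lem:off} and~\ref{lem:on} give two $\col_\kappa$-extensions which disagree about $\Phi_\kappa$. If there is a proper class of such $\lambda$, then each truth value is forced by $\col(\kappa,\theta)$ for arbitrarily large $\theta$. Since $\col(\kappa,\theta_0)\times\col(\kappa,\theta)$ is equivalent to $\col(\kappa,\theta)$ when $\theta_0\le\theta$, the sentence $\Phi_\kappa$ is then a switch.
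\end{proof}

\subsection{Bad points of scales}
For functions from $\omega$ to the ordinals, write $f<^*h$ if $f(n)<h(n)$ for all large $n$. A $<^*$-increasing sequence $\seq{f_\alpha\mid\alpha<\delta}$ with $\cof(\delta)>\omega$ is \emph{good} if there are an unbounded $A\subseteq\delta$ and $n<\omega$ such that $f_\alpha(m)<f_\beta(m)$ whenever $\alpha<\beta$ are in $A$ and $m\ge n$.

By a \emph{scale over $\lambda$} we mean a $<^*$-increasing sequence of length $\lambda^{+\omega+1}$ which is cofinal in $\prod_{n<\omega}\lambda^{+n+1}$. Under GCH there is one over every infinite $\lambda$. A point $\delta$ of uncountable cofinality is good for the scale if the initial segment of length $\delta$ is good, and is \emph{bad} otherwise.

The following facts go back to Shelah~\cite{Sh}; see~\cite{CFM,BM}. We include the proofs.

\begin{lemma}\label{lem:scales}\leavevmode
\begin{enumerate}
\item Suppose that two $<^*$-increasing sequences, with lengths of uncountable cofinality, are interleaved: every term of either is $<^*$-below a term of the other. If one is good, then so is the other.
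\item If $\rho$ is an uncountable regular cardinal and $\gamma^\omega<\rho$ for all cardinals $\gamma<\rho$, then every $<^*$-increasing sequence whose length has cofinality $\rho$ is good.
\item If $\lambda^{+\omega+1}$ carries a countably complete uniform ultrafilter, then every scale over $\lambda$ has stationarily many bad points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call the sequences $\vec f$ and $\vec h$, and let $A,n$ witness that $\vec f$ is good. After thinning $A$, we may suppose that its order type is regular and that for each $\alpha\in A$, with successor $\alpha'$ in $A$, there is $\beta(\alpha)$ such that $f_\alpha<^*h_{\beta(\alpha)}<^*f_{\alpha'}$. For $\alpha$ in an unbounded set $A'\subseteq A$, these inequalities hold from a fixed $n'\ge n$ on. Then $\beta[A']$ and $n'$ witness that $\vec h$ is good.

(2) It is enough to consider a sequence $\seq{f_\alpha\mid\alpha<\rho}$. Note that $\rho>\omega_1$. Let $u_\beta(n)$ be the least member of $\set{f_\alpha(n)\mid\alpha<\beta}$ which is at least $f_\beta(n)$, or $\infty$ if there is none. If $\cof(\beta)=\omega_1$, then indices $\alpha$ attaining the ordinal values of $u_\beta$ can be found boundedly below $\beta$. By Fodor's lemma and the assumption on $\rho$, there is a stationary set $S$ on which $u_\beta$ has a constant value $u$.

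For $\alpha<\beta$ in $S$ we have $f_\alpha<^*f_\beta\le u$. So, after shrinking $S$, there is $n$ such that $f_\alpha(m)<u(m)$ for all $\alpha\in S$ and $m\ge n$. If $\alpha<\beta$ are in $S$ and $m\ge n$, then $f_\alpha(m)<u_\beta(m)$, and the minimality of $u_\beta(m)$ gives $f_\alpha(m)<f_\beta(m)$.

(3) Put $\chi=\lambda^{+\omega+1}$, let $j\colon V\to M$ be the ultrapower embedding, and let $\delta=\sup j[\chi]$. By uniformity $\delta<j(\chi)$. Also $\cof^M(\delta)>\omega$, and $\delta\in j(C)$ for every club $C\subseteq\chi$. It therefore suffices to show that $\delta$ is bad for $j(\vec f)$ in $M$. If it were good, then clause~(1), applied in $V$, would show that $\seq{j(f_\alpha)\mid\alpha<\chi}$ is good. As $j(f_\alpha)(m)=j(f_\alpha(m))$, there would then be an $m$ for which $f_\alpha(m)$ takes $\chi$ different values. This is impossible, since $f_\alpha(m)<\lambda^{+m+1}$.
\end{proof}

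\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Suppose that $\lambda$ is strongly compact and $\hl_\omega$ holds. By Solovay's theorem~\cite{So}, $2^\theta=\theta^+$ for every singular strong limit $\theta>\lambda$. Now $\col(\omega,\theta)$ forces CH if and only if $2^\theta=\theta^+$. Hence $\hl_\omega$ implies GCH.

Let $\Psi$ be the sentence asserting that some scale over some uncountable cardinal has stationarily many bad points of cofinality $\omega_1$.

First, $\Psi$ is false after forcing with $\col(\omega,\omega_1)$. Let $\vec f$ be a scale over an uncountable cardinal of the extension, and let $\vec h\in V$ be a scale over the same cardinal. Every new function in the product is dominated by an old one, so $\vec h$ is still a scale. Thus $\vec f\restrict\delta$ and $\vec h\restrict\delta$ are interleaved for a club of $\delta$. If such a $\delta$ has cofinality $\omega_1$ in the extension, then it has cofinality $\omega_2$ in $V$. It is good for $\vec h$ by Lemma~\ref{lem:scales}(2) in $V$, and hence good for $\vec f$ by Lemma~\ref{lem:scales}(1).

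Next, let $\vec f\in V$ be a scale over $\lambda$. By strong compactness and Lemma~\ref{lem:scales}(3), it has a stationary set $S$ of bad points. We may take these to have a common cofinality $\rho<\lambda^{+\omega}$. By GCH and Lemma~\ref{lem:scales}(2), $\rho$ is not a limit cardinal, so $\rho=\theta^+$ for some infinite $\theta$. Dropping finitely many coordinates, we regard $\vec f$ as a scale over a cardinal above $\rho$.

After forcing with $\col(\omega,\theta)$, the sequence $\vec f$ is still a scale, and $S$ is a stationary set of points of cofinality $\omega_1$. These points are still bad, since every unbounded subset of one of them contains an unbounded subset from $V$. Hence $\Psi$ is true in this extension, contrary to $\hl_\omega$.
\end{proof}

This proof uses only one instance of GCH and one countably complete uniform ultrafilter on a cardinal of the form $\lambda^{+\omega+1}$. By~\cite{BM}, an $\omega_1$-strongly compact cardinal provides both.

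\section{An upper bound for the modal logic of collapse forcing}\label{sec:S5}

For Theorem~\ref{thm:S5} we must tell infinitely many kinds of collapse extension apart. We do this by showing that suitable extensions can define the cardinals of $V$ on a long interval. The method is a local version of Usuba's argument in~\cite{U2}.

A \emph{ground} is an inner model of ZFC of which the universe is a set-generic extension. It is a \emph{$\lambda$-ground} if the forcing can be taken to have size less than $\lambda$. The grounds form a uniformly definable family $\set{W_r\mid r\in V}$~\cite{FHR}. Usuba proved that any set-indexed family of grounds has a ground contained in all its members~\cite{U1}. In particular, for each $\lambda$ some ground is contained in every $\lambda$-ground~\cite{U2}.

\begin{lemma}\label{lem:deep}
If $\lambda$ is inaccessible, then there is a ground $W$ such that, whenever $g$ is generic for a forcing in $V_\lambda$, every $\lambda$-ground of $V[g]$ contains $W$.
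\end{lemma}

\begin{proof}
In each such $V[g]$, some ground $W'$ is contained in every $\lambda$-ground. In particular $W'\subseteq V\subseteq V[g]$. By the intermediate model theorem $W'$ is a ground of $V$, so it is $W_r^V$ for some $r\in V$. For each forcing in $V_\lambda$, fix a maximal antichain of conditions, each forcing that a particular $W^V_r$ has this property. Only a set of indices $r$ is used, and we let $W$ be a ground contained in all the corresponding $W_r$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\bar\chi<\chi$ be inaccessible, and let $j\colon V_{\bar\chi}\to V_\chi$ be elementary with critical point $\lambda$ and $j(\lambda)>\bar\chi$. Let $\bar W$ be the ground of $V_{\bar\chi}$ obtained by applying Lemma~\ref{lem:deep} to $\lambda$ there. If $g$ is generic for a forcing in $V_{\bar\chi}$ and $N$ is a $\bar\chi$-ground of $V[g]$, then every set of ordinals in $\bar W$ belongs to $N$.
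\end{lemma}

\begin{proof}
Let $W^*$ be the ground of $V_\chi$ which corresponds to $\bar W$ under $j$. Since $N\cap V_\chi[g]$ is a $j(\lambda)$-ground of $V_\chi[g]$, elementarity gives $W^*\subseteq N$.

Let $A\in\bar W$ be a set of ordinals. Choose a regular $\tau$ in the interval $(\lambda,\bar\chi)$, with $A\subseteq\tau$, which exceeds the sizes of the forcings leading from $\bar W$ to $V_{\bar\chi}$, from $V$ to $V[g]$, and from $N$ to $V[g]$. As $j(A)\in N$, it is enough to show that $j[\tau]\in N$.

In $\bar W$, split the ordinals of cofinality $\omega$ below $\tau$ into stationary sets $\seq{S_\xi\mid\xi<\tau}$. These remain stationary in $V[g]$. Let $\seq{T_\eta\mid\eta<j(\tau)}\in N$ be the image of this sequence, and put $\delta=\sup j[\tau]$. Following Solovay, we check that in $V[g]$
\begin{equation}\label{eq:solovay}
j[\tau]=\set{\eta<j(\tau)\mid T_\eta\cap\delta\text{ is stationary in }\delta}.
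\end{equation}
The map $e(\alpha)=\sup j[\alpha]$ takes the limit ordinals below $\tau$ continuously onto a club in $\delta$, and agrees with $j$ at ordinals of cofinality $\omega$ in $V$. Hence $j[S_\xi]$ is a stationary subset of $\delta$ contained in $T_{j(\xi)}$. Conversely, if $T_\eta\cap\delta$ is stationary, then $e(\alpha)\in T_\eta$ for some limit $\alpha<\tau$. Then $e(\alpha)$, and therefore $\alpha$, has cofinality $\omega$ in $V$. So $j(\alpha)=e(\alpha)\in T_\eta$. By elementarity $\alpha$ lies in some $S_\xi$, and $\eta=j(\xi)$.

Since $\delta$ has cofinality $\tau$ in $V[g]$, stationarity in $\delta$ is absolute between $N$ and $V[g]$. Thus~\eqref{eq:solovay} shows that $j[\tau]\in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S5}]
In any model of ZFC, let $Z$ be the class of ordinals which are cardinals in at least one $\kappa^+$-ground. If $Z$ has a largest limit point $\zeta<\kappa^+$ and $Z\cap(\zeta,\kappa^+)$ is finite, let $m$ be the size of this finite set. Otherwise let $m=0$. Thus $m$ is a natural number definable from $\kappa$. We claim that for each $k<\omega$ there are arbitrarily large $\theta$ such that $\col(\kappa,\theta)$ forces $m=k$.

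Given an ordinal $\gamma\ge\kappa$, take a supercompact $\nu>\gamma$ and an inaccessible $\chi>\nu$. By Magidor's characterization of supercompactness~\cite{Ma}, there are $\gamma<\lambda<\bar\chi<\nu$ and an elementary $j\colon V_{\bar\chi+1}\to V_{\chi+1}$ with critical point $\lambda$ and $j(\lambda)=\nu$. Then $\bar\chi$ is inaccessible. Let $\bar W$ be as in Lemma~\ref{lem:local}, and choose $\sigma\in(\lambda,\bar\chi)$ above which $\bar W$ and $V_{\bar\chi}$ have the same cardinals.

Let $\zeta\in(\sigma,\bar\chi)$ be a strong limit cardinal of cofinality $\kappa$, and put $\theta=\zeta^{+k}$. Then $\theta^{<\kappa}=\theta$. If $g\subseteq\col(\kappa,\theta)$ is generic, then in $V[g]$ the model $V$ is a $\kappa^+$-ground, so $Z^{V[g]}$ contains every cardinal of $V$. By Lemma~\ref{lem:local}, every member of $Z^{V[g]}$ below $\bar\chi$ is a cardinal of $\bar W$. Hence on $(\sigma,\bar\chi)$ the class $Z^{V[g]}$ consists exactly of the cardinals of $V$. Since $(\kappa^+)^{V[g]}=(\zeta^{+k+1})^V$, we get $m^{V[g]}=k$, as claimed.

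Now fix $n\ge1$. Every $\col_\kappa$-extension satisfies exactly one of the sentences ``$m\equiv i\pmod n$'' for $i<n$, and each of them can be forced by a further collapse. These sentences therefore label the $n$-element cluster in the sense of~\cite{HLL}. By the labeling lemma of that paper, every member of $\Force(V,\col_\kappa)$ is valid on this frame. The formulas valid on all finite clusters are exactly those of $S5$.
\end{proof}

\section{Measurable cardinals}\label{sec:two}

We prove Theorem~\ref{thm:two} by running Woodin's cone argument from~\cite{GM} with models of many measures in place of minimal models.

For a real $x$, an \emph{$x$-model} is a structure $M=(L_\gamma[\cU,x],\in,\cU)$ which satisfies ZFC in the expanded language, together with the following statement. The predicate $\cU$ consists of pairs $(\mu,X)$; the class $D$ of first coordinates is unbounded and contains none of its limit points; and $\cU_\mu=\set{X\mid(\mu,X)\in\cU}$ is a normal measure on $\mu$ for each $\mu\in D$. The model is \emph{minimal} if none of its proper initial segments $L_\beta[\cU,x]$ is an $x$-model. It is \emph{iterable} if all its iterated ultrapowers by these measures and their images are well founded. Let $\mathcal M(x)$ be the set of countable, minimal, iterable $x$-models. It depends only on the Turing degree of $x$.

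We use two theorems of Mitchell~\cite{Mi1,Mi2}, relativized to a real. Every $x$-model satisfies GCH. Any two countable iterable $x$-models have iterates of which one is an initial segment of the other. For minimal models these iterates must be equal, so all members of $\mathcal M(x)$ have the same theory in the expanded language.

Under the hypothesis of Theorem~\ref{thm:two}, $\mathcal M(x)$ is not empty. Let $\Omega$ be an inaccessible limit of measurable cardinals. Let $\cU$ choose a normal measure on each measurable cardinal below $\Omega$ which is not a limit of measurables. Then $L_\Omega[\cU,x]$ is an $x$-model. Take its shortest initial segment which is an $x$-model, and collapse a countable elementary substructure. The result is iterable, since the original measures are countably complete.

\begin{lemma}\label{lem:rearrange}
Let $M\in\mathcal M(x)$, let $\theta\notin D^M$ be an infinite cardinal of $M$, and let $g\subseteq\col(\omega,\theta)$ be generic over $M$. Let $\cU'$ be the predicate for the measures of $M[g]$ generated by the $\cU_\mu$ with $\mu>\theta$. Then $(M[g],\in,\cU')\in\mathcal M(y)$ for some $y\ge_Tx$.
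\end{lemma}

\begin{proof}
Let $\cU\restrict\theta$ be the part of $\cU$ with first coordinate below $\theta$. By GCH its transitive closure has size at most $\theta$ in $M$. So there is a real $y\in M[g]$ which computes $x$ and codes $\theta$, $g$ and $\cU\restrict\theta$. Since $\theta\notin D^M$, the predicate $(\cU\restrict\theta)\cup\cU'$ agrees with $\cU$ on $M$. Hence, whenever $\beta\le\gamma$ and $L_\beta[\cU',y]$ satisfies ZFC in the expanded language, it contains $g$ and has $L_\beta[\cU,x]$, with its predicate, as a definable inner model.

Taking $\beta=\gamma$ shows that $M[g]=L_\gamma[\cU',y]$, and this is a $y$-model by the L\'evy--Solovay theorem. If $L_\beta[\cU',y]$ were a $y$-model for some $\beta<\gamma$, then $L_\beta[\cU,x]$ would be an $x$-model. So $M[g]$ is minimal. Finally, all the critical points of $\cU'$ exceed $\theta$, so each iterate of $M[g]$ is the extension by $g$ of the corresponding iterate of $M$, and is well founded.
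\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For each sentence $\phi$ of the expanded language, the set of $x$ such that the members of $\mathcal M(x)$ satisfy $\phi$ is projective and Turing invariant. By Martin's cone theorem there are a real $x_0$ and a theory $T$ such that every member of $\mathcal M(y)$ has theory $T$ whenever $y\ge_Tx_0$. Let $N\in\mathcal M(x_0)$. By Lemma~\ref{lem:rearrange}, $N\equiv N[g]$ whenever $g$ collapses a cardinal outside $D^N$. This gives clause~(1).

Suppose that $\mu\in D^N$. Choose an infinite cardinal $\theta<\mu$ of $N$ above all members of $D^N\cap\mu$. An extension by $\col(\omega,\mu)$ can be written as $N[g_0][g_1]$, where $g_0\subseteq\col(\omega,\theta)$ and $g_1\subseteq\col(\omega,\mu)$. The structure $(N[g_0],\in,\cU')$ has theory $T$, and $\mu$ is the least member of its class $D$. So $N[g_0][g_1]\models\phi$ if and only if $T$ says that $\col(\omega,\min D)$ forces $\phi$. This does not depend on $\mu$, which gives clause~(2).

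By clause~(2), the formula
\[
\neg\bigl(\Diamond(p\wedge q)\wedge\Diamond(p\wedge\neg q)\wedge\Diamond\neg p\bigr)
\]
belongs to $\Force(N,\col_\omega)$, and it is not in $S5$. Lastly, let $\mu$ be the least measurable cardinal of $N$. It remains the least measurable after any smaller collapse, so clause~(1) shows that $V_\mu^N\models\hl_\omega$. This model has a proper class of Ramsey cardinals.
\end{proof}

\section{An upper bound for the \HL\ property at $\omega_1$}\label{sec:omega1}

For a sentence $\phi$, let $G_\phi$ be the following game. In round $\xi$ two players alternately choose natural numbers to form a real $y_\xi$. The game ends at the first ordinal $\alpha$ which is uncountable in $L[\seq{y_\xi\mid\xi<\alpha}]$, and Player~I wins if and only if this model satisfies $\phi$. Neeman~\cite[Chapter~7]{Ne} proved that all these games are determined if there is an iterable model as in Theorem~\ref{thm:omega1}; see also~\cite[Theorem~6]{Mu}.

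We use this in place of the cone theorem. The idea of constructing from the strategies, and having the opponent play the resulting universe, comes from Kechris and Solovay~\cite{KS}. Woodin applied it to Neeman's games to obtain the consistency of determinacy for definable games of length $\omega_1$; see~\cite[Section~7F]{Ne}.

\begin{proof}[Proof of Theorem~\ref{thm:omega1}]
For each $\phi$ fix a winning strategy $\sigma_\phi$ for one of the players in $G_\phi$, extended arbitrarily to all sequences of natural numbers of countable length. Let $S$ be the set of all triples $(\phi,p,\sigma_\phi(p))$, and write $S_\beta=S\cap L_\beta[S]$.

Some $\beta<\omega_1$ is uncountable in $L[S_\beta]$. To see this, take a countable elementary substructure $X$ of a large $V_\eta$ containing $S$ and a normal measure, and put $\beta=X\cap\omega_1$. The transitive collapse of $X$ contains $S_\beta$ and is iterable. Iterating its measure through the ordinals gives an inner model which contains $S_\beta$ and in which $\beta$ is uncountable.

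Let $\alpha$ be the least such $\beta$, and put $N_0=L[S_\alpha]$. Each $\beta<\alpha$ is countable in $L[S_\beta]\subseteq N_0$, so $\alpha=\omega_1^{N_0}$. Moreover every hereditarily countable set of $N_0$ lies in $L_\alpha[S]$. Indeed, collapsing a countable hull in $N_0$ puts such a set in some $L_\eta[S_\beta]$ with $\beta,\eta<\alpha$. This level is contained in $L_\alpha[S]$, which is admissible and has $S_\beta$ as a member. It follows that $N_0$ contains the restriction of each $\sigma_\phi$ to those positions of length less than $\alpha$ which lie in $N_0$.

\begin{claim}\label{cl:play}
Suppose that $B\subseteq\alpha$ and that $P=L[S_\alpha,B]$ has the same reals as $N_0$. Then $P\models\phi$ if and only if Player~I has a winning strategy in $G_\phi$.
\end{claim}
\begin{proof}[Proof of claim]
We have $\omega_1^P=\alpha$, and every position in $P$ of length less than $\alpha$ is in $N_0$. Working in $P$, we can therefore play $\alpha$ rounds against $\sigma_\phi$. In round $\xi$, let the opponent's moves code the countable structure $(L_\xi[S],\in,S_\xi)$ and record whether $\xi\in B$. Call the resulting sequence $\vec y$.

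For limit $\beta<\alpha$ we have $S_\beta\in L[\vec y\restrict\beta]$, so $\beta$ is countable in that model by the minimality of $\alpha$. The same then holds for successor $\beta<\alpha$. Thus the game does not end before $\alpha$. On the other hand $\vec y\in P$, and $\vec y$ codes $S_\alpha$ and $B$, so $L[\vec y\,]=P$. Hence $\vec y$ is a complete run according to $\sigma_\phi$, and it is won by Player~I exactly when $P\models\phi$.
\end{proof}

Since $S_\alpha$ is coded by a real and that real has a sharp, there is a countable $\gamma>\alpha$ such that $N=L_\gamma[S_\alpha]\prec N_0$. Let $\theta\ge\alpha$ be a cardinal of $N$, and choose $g\in V$ generic over $N$ for $\col(\omega_1,\theta)^N$. Then $g$ is generic over $N_0$ and $N[g]\equiv N_0[g]$. The extension $N_0[g]$ has no new reals. It is generated over $N_0$ by a subset of $\alpha$, since the generic surjection $g\colon\alpha\to\theta$ can be recovered from the relation $\set{(\xi,\eta)\mid g(\xi)<g(\eta)}$. Claim~\ref{cl:play} thus applies both to $N_0[g]$ and to $N_0$, and gives $N[g]\equiv N_0[g]\equiv N_0\equiv N$.
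\end{proof}

\section{Questions}\label{sec:questions}

The main problem left by Theorems~\ref{thm:main} and~\ref{thm:two} is whether $\hl_\omega$ is consistent with a measurable cardinal. We also cannot decide this for strong, Woodin or subcompact cardinals. Both arguments of Section~\ref{sec:main} use an embedding which is discontinuous at a successor cardinal, and short extenders do not supply one. In the other direction, the construction of Section~\ref{sec:two} breaks down at exactly one place: when a measurable cardinal is collapsed, its measure does not become countable.

We do not know whether $\hl_\kappa$ is consistent for any regular $\kappa\ge\omega_2$, or how much of the hypothesis of Theorem~\ref{thm:omega1} is needed for $\hl_{\omega_1}$. Nor do we know whether a proper class of strongly compact cardinals implies $\Force(V,\col_\omega)\subseteq S5$.

\end{document}
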